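\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Off}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\inc}{inc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
\makeatother

\title[An Upper Bound Theorem for Fibered Barcodes]{An Upper Bound Theorem for Fibered Barcodes of Functions on Point Clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

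\begin{document}

\begin{abstract}
The offset filtration of $n$ points in $\R^d$ has $O(n^{\lceil d/2\rceil})$ bars. If the points carry a function, the Delaunay bifiltration of Alonso, Kerber, Lam and Lesnick bounds each fibered barcode by $O(n^{\lceil (d+1)/2\rceil})$, which is larger by a factor of $n$ when $d$ is even. We show that almost all of this factor can be removed: every fibered barcode has at most $n^{\lceil d/2\rceil+o(1)}$ bars, for any number of functions. The exponent is optimal, and for even $d\ge4$ the $o(1)$ cannot be dropped, since there are examples with $\Omega(n^{d/2}\log n/\log\log n)$ bars. In the plane, every fibered barcode has $O(n)$ bars, and we compute it exactly in $O(n\log^4n)$ time without building the Delaunay bifiltration, whose size can be quadratic.
\end{abstract}

\maketitle

\section{Introduction}

\subparagraph{Background and motivation.}
Let $X$ be a set of $n$ points in $\R^d$, and write $\Off_r(X)$ for the union of the closed $r$-balls around them. A function $\gamma\colon X\to\R$ determines the \emph{sublevel offset bifiltration} $(r,s)\mapsto\Off_r(\gamma^{-1}(-\infty,s])$ \cite{CZ}. A standard way to study it is to restrict it to lines of nonnegative slope. The barcodes of these restrictions, the \emph{fibered barcodes}, are equivalent to the rank invariant. They underlie the matching distance \cite{Cerri}, interactive visualization \cite{LW} and multiparameter landscapes \cite{Vipond}.

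How much does the function add to the complexity of the data? Without it, the Upper Bound Theorem for polytopes limits the barcode to $O(n^{\lceil d/2\rceil})$ bars, and Edelsbrunner and Pach \cite{EP} showed that this is tight. With it, Alonso, Kerber, Lam and Lesnick \cite{AKLL} model the bifiltration on their \emph{incremental Delaunay complex}, which has $O(n^{\lceil(d+1)/2\rceil})$ simplices. So the function is asymptotically free in odd dimensions. In even dimensions their bound is larger by a factor of $n$, because every insertion may rebuild much of the Delaunay triangulation. This leaves open whether homology can change that often.

\subparagraph{Contributions.}
We show that it cannot. Call a filtration $t\mapsto\Off_{r(t)}(X(t))$, indexed by a totally ordered set, a \emph{slice} if both the radius $r(t)$ and the subset $X(t)\subset X$ are nondecreasing. Restricting the sublevel offset multifiltration of any number of functions to any monotone path gives a slice. So does restricting the \v Cech version of the degree bifiltration \cite{LW}, or the core bifiltration \cite{Core}. Fix a coefficient field, and let $F_d(n)$ be the largest number of bars, over all homological degrees together, in a slice of at most $n$ points in $\R^d$. The dimension is a constant throughout.

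\begin{theorem}\label{thm:main}
If $d=2$ or $d$ is odd, then $F_d(n)=\Theta(n^{\lceil d/2\rceil})$. If $d\ge4$ is even, then
\[
\Omega\Big(n^{d/2}\,\frac{\log n}{\log\log n}\Big)\ \le\ F_d(n)\ \le\ n^{d/2}\,e^{O(\sqrt{\log n\log\log n})}.
\]
\end{theorem}

The odd case follows from \cite{AKLL,EP}; the even case is new. Both displayed bounds also hold for $d=2$ if the inserted disks have arbitrary radii. For equal radii in the plane we obtain an algorithm as well.

\begin{theorem}\label{thm:plane}
A slice of $n$ points in $\R^2$ has at most $97n$ bars. Given the order and the radii at which the points enter, in general position, its barcode can be computed in $O(n\log^4n)$ time on a real RAM.
\end{theorem}

For the general upper bound, we lift the balls to halfspaces that cut a polytope one after another. A sampling argument shows that on almost every face, the pieces removed by a batch of halfspaces form at most two nearly nested families. By Helly's theorem, the homology seen by such a face can then change only when a certain count doubles. A recursion over time adds up the remaining changes.

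\subparagraph{Related work.}
To our knowledge, the best previous bound on $F_d(n)$ is the one implied by \cite{AKLL}. Counting changes to the union of balls cannot improve it in the plane, where $n$ insertions of unit disks can change the boundary $\Theta(n^2)$ times \cite{ACHM}. Allen, Barba, Iacono and Langerman \cite{ABIL} showed that $n$ insertions change the unlabeled graph of a planar Voronoi diagram only $O(n^{3/2})$ times. Much work obtains small filtrations by approximation \cite{Sheehy,Alonso,DegRips}, whereas our results concern exact barcodes.

We use random sampling in the style of Clarkson and Shor \cite{CS}, and an inequality of Gr\"unbaum--Kalai--Sarkaria type whose origins are described after Proposition~\ref{prop:balanced}. The passage from the plane to higher dimensions in our lower bound is a multipartite construction in the spirit of \cite{EP}.

\subparagraph{Outline.}
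Section~\ref{sec:cuts} proves the nesting statement, and Section~\ref{sec:upper} deduces the upper bound. Section~\ref{sec:lower} gives the lower bound. Section~\ref{sec:plane} treats the plane, and Section~\ref{sec:conclusion} lists what remains open. Appendix~\ref{app} proves Proposition~\ref{prop:balanced}.

\section{Cuts on the faces of a polytope}\label{sec:cuts}

Fix $j\ge1$. We work in $\R^{2j+1}$ with hyperplanes in general position, so every nonempty polytope they bound is simple. A \emph{simplex} of a simple polytope $Q$ is a set of facets with a common point. Simplices correspond to nonempty faces, with the empty simplex corresponding to $Q$ itself. For a family $\cF$ of sets, $\partial\cF$ denotes the family obtained by deleting one element in all possible ways.

\subparagraph{Counting faces.}
The case $k=1$ of the following statement is essentially Euler's bound for bipartite planar graphs.

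\begin{proposition}\label{prop:balanced}
Let $Q$ be a simple polytope of dimension at most $2k+1$ whose facets are colored with $k+1$ colors. If $\cF$ is a family of simplices, each with exactly one facet of every color, then $|\cF|\le2|\partial\cF|$.
\end{proposition}

We use this as a tool and claim no priority for it. Its setting is the balanced rigidity theory of Kalai, Nevo and Novik \cite{KNN}; for the uncolored inequality for embedded complexes, see \cite{Adiprasito,Links}. Since we need a constant below $3$, a proof is included in Appendix~\ref{app}. Coloring at random shows that, for $Q$ as above,
\begin{equation}\label{eq:shadow}
|\cF|=O(|\partial\cF|)\quad\text{for every family $\cF$ of simplices with $k+1$ elements.}
\end{equation}

Suppose that the facets of $Q$ are divided into \emph{walls} and \emph{lids}. A set $\tau$ of walls is \emph{branching} if $\tau\cup\{x\}$ is a simplex for at least three lids $x$. Let $\ell(Q)$ count the simplices consisting of one lid and at most $j-1$ walls.

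\begin{lemma}\label{lem:count}
Let $Q\subset\R^{2j+1}$ have $O(n)$ walls and at most $b\le n$ lids.
\begin{enumerate}
\item There are $O(bn^{j-1})$ simplices with at least two lids.
\item There are $O(\ell(Q))=O(bn^{j-1})$ simplices $\tau\cup\{x\}$ with $\tau$ branching and $x$ a lid.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g_s$ count the simplices with $s+2$ elements, two of which are marked lids. For $s\le j-2$ we have $g_s=O(b^2n^{j-2})=O(bn^{j-1})$. For $s=j-1$, apply \eqref{eq:shadow} with $k=j$. Every member of $\partial\cF$ has $j$ elements and contains a lid, so $g_{j-1}=O(bn^{j-1})$. For $s\ge j$, apply \eqref{eq:shadow} with $k=s-1$ to the intersection of each pair of lids, which is empty or a simple $(2j-1)$-polytope. This gives $g_s=O(g_{s-1})$.

(ii) Let $e_k$ count the simplices in question with $|\tau|=k$. For $k\le j-1$ we have $e_k\le\ell(Q)$. For $k\ge j$, color the walls at random with $k$ colors, and give all lids one further color. For some coloring, the family $\cF$ of counted simplices that receive all colors has size $\Omega(e_k)$. At most $|\cF|/3$ members of $\partial\cF$ have no lid. At most $e_{k-1}$ have a lid, because subsets of branching sets are branching. Proposition~\ref{prop:balanced} gives $|\cF|\le\frac23|\cF|+2e_{k-1}$, so $e_k=O(e_{k-1})$.
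\end{proof}

\subparagraph{Nearly nested cuts.}
Let $P$ be a polytope with $O(n)$ facets. Let $(H_u)_{u\in S}$ be closed halfspaces, with $|S|=b\le n$. For $R\subset S$ put
\[
P_R=P\setminus\bigcup_{u\in R}\interior H_u.
\]
We regard the facets of $P$ as walls and the elements of $S$ as lids. A face of $P_R$ \emph{lies over} a face $W$ of $P$ if its simplex has the same walls as that of $W$. We say that $W$ \emph{survives} if $W\cap P_S\neq\varnothing$.

The nonempty sets $c_u=W\cap H_u$ are the \emph{cuts} of $W$. If $W$ survives, each cut has a nonempty \emph{section} $s_u=W\cap\partial H_u$, and distinct lids give distinct cuts by general position. Let $\up(c)$ be the number of cuts that strictly contain $c$. Put $\eps=1/(4j+5)$.

\begin{definition}
A face $W$ is \emph{orderly} for $S$ if it does not survive, or if its cuts can be divided into at most two classes such that cuts in different classes are disjoint and every cut $c$ satisfies
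\begin{equation}\label{eq:nested}
\inc(c)\le\eps\up(c).
\end{equation}
Here $\inc(c)$ is the number of cuts in the class of $c$ that are incomparable with $c$ under inclusion.
\end{definition}

Applying \eqref{eq:nested} to a maximal cut shows that each class has a largest member. No other lid gives a facet of $W\cap P_S$. Hence at most three faces of $P_S$ lie over an orderly face.

\begin{lemma}\label{lem:nested}
All but $O(bn^{j-1}\log n)$ faces of $P$ are orderly for $S$.
\end{lemma}

\begin{proof}
Discard a face of $P$ if its simplex is branching in $P_S$, or if a face of $P_S$ with two lids lies over it. By Lemma~\ref{lem:count}, we discard $O(bn^{j-1})$ faces. Let $W$ be a remaining face that is not orderly, let $\tau$ be its simplex, and fix $y_0\in W\cap P_S$.

\emph{The two classes.} The polytope $W\cap P_S$ is cut out of $W$ by at most two lids. If there are two, say $1$ and $2$, then $s_1\cap s_2=\varnothing$. The convex set $s_1$ has a point outside $H_2$ and none on $\partial H_2$, so it misses $H_2$. Likewise $s_2$ misses $H_1$. A segment from $c_1\cap c_2$ to $s_1$ would meet $s_2$ inside $H_1$, so $c_1\cap c_2=\varnothing$. Every cut lies in the closure $c_1\cup c_2$ of $W\setminus P_S$, and hence in $c_1$ or in $c_2$. This defines the classes. If there is only one such lid, there is one class.

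Choose $x$ to maximize $\inc(c_x)-\eps\up(c_x)$. The maximum is positive, so $c_x$ is not the largest cut of its class, and $U=\up(c_x)\ge1$. Suppose that $H_u$ meets $s_x$ but $\partial H_u$ does not. Then $s_x\subset\interior H_u$. Every segment from $y_0$ to $c_x$ meets $s_x$, so $c_x\subset H_u$. Thus the other halfspaces that meet $s_x$ consist of the $U$ that contain $c_x$ and of some number $V$ of others, whose boundaries meet $s_x$. Put $k=U+V$, and let $q$ be the power of $2$ with $1/(4k)<q\le1/(2k)$. Form $R\subset S$ by including each lid independently with probability $q$. For $w\in R$ put
\[
Q_w=P_{R\setminus\{w\}}\cap H_w.
\]
We claim that with probability $\Omega(q)$,
\begin{equation}\label{eq:witness}
\text{a face of $P_R$ with two lids lies over $W$, or $\tau$ is branching in some $Q_w$.}
\end{equation}

\emph{Case 1: $V\ge\eps U/4$.} Here $V=\Omega(k)$. With probability $\Omega(q)$, the sample contains $x$, exactly one of the $V$ lids, say $u$, and none of the $U$ lids. Then $s_x\cap\partial H_u\subset P_R$, which gives \eqref{eq:witness}.

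\emph{Case 2: $V<\eps U/4$.} Here $k\le2U$. List the cuts strictly containing $c_x$ in an order that extends inclusion. Each cut $c_w$ among the last $\lceil U/2\rceil$ has $\up(c_w)\le U/2$. By the choice of $x$,
\[
\inc(c_x)-\inc(c_w)\ge\eps U/2.
\]
A cut that is incomparable with $c_x$ and comparable with $c_w$ must lie in $c_w$. So at least $\eps U/2$ cuts inside $c_w$ are incomparable with $c_x$. At most $V$ of them meet $s_x$. The others, at least $\eps U/4$ in number, are disjoint from $c_x$ by convexity.

For each such $w$, the following has probability $\Omega(q^2)$: the sample contains $x$ and $w$, no further lid meeting $s_x$, and some $u$ with $c_u\subset c_w\setminus c_x$. These $\Omega(1/q)$ events are disjoint. Suppose that one occurs. Then $s_x\subset W\cap Q_w$. A segment from $s_x$ to $y_0$ meets $\partial H_w$ within $W\cap Q_w$. A segment from $s_x$ to $c_u$ stays in $c_w\setminus\interior H_x$, so its first point in a halfspace of $R\setminus\{x,w\}$ lies in $W\cap Q_w$. Thus $W\cap Q_w$ meets three lids of $Q_w$, and the claim follows.

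\emph{Counting.} We show that for every $R$, only $O(|R|n^{j-1})$ faces satisfy \eqref{eq:witness}. By Lemma~\ref{lem:count}, it suffices to prove $\sum_{w\in R}\ell(Q_w)=O(|R|n^{j-1})$. This sum counts triples $(\rho,y,w)$ in which $\rho$ is a set of at most $j-1$ walls, $y\in R$, and $Q_w$ meets the intersection $G$ of $\partial H_y$ with the face of $P$ given by $\rho$. There are $O(|R|n^{j-1})$ pairs $(\rho,y)$, so we may assume $y\ne w$.

If $G$ meets $P_R$, a segment in $G$ from $Q_w$ to $P_R$ shows that $\rho\cup\{y,w\}$ is a simplex of $P_R$. Lemma~\ref{lem:count}(i) bounds these triples. If $G$ misses $P_R$, then by Helly's theorem it misses $P_{R'}$ for some $R'\subset R$ with $|R'|\le2j+2$. As $G$ meets $P_{R\setminus\{w\}}$, we have $w\in R'$. So there are $O(1)$ such triples for each pair $(\rho,y)$.

The expected size of $R$ is $qb$. Comparing with the claim, each value of $q$ belongs to $O(bn^{j-1})$ faces $W$. There are $O(\log n)$ values of $q$.
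\end{proof}

\section{The upper bound}\label{sec:upper}

We prove a statement that uses only convexity.

\begin{theorem}\label{thm:convex}
Let $H_1,\dots,H_n$ be closed halfspaces in $\R^{2j+1}$. Let $(C_t)$ be a nondecreasing family of compact convex sets, and let $i(t)\in\{0,\dots,n\}$ be nondecreasing. Then the filtration
\[
Z_t=C_t\cap(H_1\cup\dots\cup H_{i(t)})
\]
has at most $n^j\,e^{O(\sqrt{\log n\log\log n})}$ bars.
\end{theorem}

To obtain the upper bound in Theorem~\ref{thm:main} for $d=2j$, use coordinates $(y,h)\in\R^d\times\R$ and put
\[
H_x=\{h\ge|x|^2-2\langle x,y\rangle\},\qquad C_t=\{h+|y|^2\le r(t)^2\}.
\]
The sets $C_t\cap H_x$ have the same nerve as the balls of radius $r(t)$. Only finitely many nerves occur, so we may keep finitely many times and intersect each $C_t$ with one large cube. The functorial nerve theorem \cite{Nerve} identifies the barcodes. Subtracting a weight $w_x$ from the right side of the inequality for $H_x$ handles balls of squared radius $r(t)^2+w_x$ in the same way.

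\subparagraph{Normalization.}
Again by the nerve theorem, we may assume in Theorem~\ref{thm:convex} that there are finitely many times. Choose a point in each nonempty intersection of $C_t$ with some of the halfspaces, and replace $C_t$ by the convex hull of the points chosen up to time $t$. Enlarge the halfspaces slightly and perturb them into general position. The nerves do not change, and all spaces below are now compact polyhedra.

Adding steps to a filtration cannot reduce its number of bars. After appending one halfspace, we may therefore assume the following. At the initial time $t_0$ the convex set is empty and no halfspace is present. Each step either enlarges $C_t$ or adds one halfspace, and the last step adds $H_n$. Let $t_a$ be the time just after $H_a$ is added. Let $P_0$ be a large generic simplex containing every $C_t$, and put $P_a=P_0\setminus\bigcup_{u\le a}\interior H_u$.

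\subparagraph{Localizing to faces.}
The \emph{cost} of an inclusion of pairs is the dimension of the kernel plus the dimension of the cokernel of the map on total homology. This is the total Betti number of the mapping cone. Hence, in a short exact sequence of filtered chain complexes, each of the three costs of a step is at most the sum of the other two.

A \emph{window} is an interval $J=(a,a+b]$ of integers. Its steps are those from time $t_a$ to time $t_{a+b}$. For a face $W$ of $P_a$, let $v(W,J)$ be the total cost of these steps for the pairs
\[
(K_t,Y_t),\qquad K_t=W\cap C_t,\qquad Y_t=K_t\cap\bigcup_{a<u\le i(t)}H_u.
\]
The filtration $(Z_t)$ has at most $v(P_0,(0,n])+1$ bars. If $|J|=1$, then $v(W,J)\le2$ by convexity.

\begin{lemma}\label{lem:split}
Let $J'=(a',a'+b']\subset J$. The steps of $J'$ contribute at most $\sum_{W'}v(W',J')$ to $v(W,J)$, where $W'$ ranges over the faces of $P_{a'}$ lying over $W$.
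\end{lemma}

\begin{proof}
Put $K'_t=K_t\cap P_{a'}$ and $Y'_t=K'_t\cap\bigcup_{a'<u\le i(t)}H_u$. During $J'$, excision gives natural isomorphisms
\[
H_*(K_t,Y_t)\cong H_*\Big(K'_t,\ Y'_t\cup\bigcup_{a<u\le a'}(K'_t\cap\partial H_u)\Big).
\]
For subpolyhedra $A,B\subset K$, there is a natural long exact sequence relating the pairs $(B,A\cap B)$, $(K,A)$ and $(K,A\cup B)$. Use it to remove the sets $\partial H_u$ from the second entry, one at a time. This bounds the cost of each step by the sum, over all $\beta\subset(a,a']$, of its costs for the intersections of $(K'_t,Y'_t)$ with $\bigcap_{u\in\beta}\partial H_u$. Apart from empty ones, these are the pairs that define the numbers $v(W',J')$.
\end{proof}

\begin{lemma}\label{lem:quiet}
Divide $J$ into blocks $(a_{i-1},a_i]$, where $a=a_0<a_1<\dots<a_m$. If $W$ is orderly for every prefix $(a,a_i]$, then all but $O(\log^2n)$ blocks contribute zero to $v(W,J)$.
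\end{lemma}

\begin{proof}
Once $W$ fails to survive, we have $Y_t=K_t$ and there is no further cost. Set aside the block in which this happens, and ignore later ones. Also set aside the block in which $K_t$ becomes nonempty.

Write $K^i=K_{t_{a_i}}$. The prefix $(a,a_i]$ gives at most two classes of cuts, which we call the classes \emph{at stage $i$}. Their unions are the connected components of the union of all these cuts. So each class at stage $i-1$ is contained in a class at stage $i$. The \emph{mass} of a class at stage $i$ is the number of its cuts that meet $K^i$, and the class is \emph{live} if its mass is positive. Masses do not decrease from one stage to the next. Let $M_i$ be the total mass at stage $i$. There are $O(\log n)$ blocks with $M_i>2M_{i-1}$, and we set these aside too.

In any other block, two live classes cannot merge. If they did, let $c$ be the largest cut in the one of smaller mass. At stage $i$ we would have $\inc(c)\ge M_{i-1}/2$. Every cut containing $c$ meets $K^i$, so $\up(c)\le2M_{i-1}$. This contradicts \eqref{eq:nested}.

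Along a run of consecutive remaining blocks, the live classes therefore form at most two increasing chains. Set aside each block in which a chain starts or its mass more than doubles. There are $O(\log n)$ runs, and $O(\log n)$ such blocks in each. We show that every block $i$ still left has cost zero.

Let $\Gamma$ be a live class at stage $i$. It contains a live class $\Gamma^-$ at stage $i-1$ with at least half its mass. Let $c_0$ be the largest cut of $\Gamma^-$, and let $\mathcal A$ be the set of cuts of $\Gamma^-$ that meet $K^{i-1}$. Let $\mathcal B$ be the set of cuts of $\Gamma$ that meet $K^i$ and are not strictly contained in $c_0$. Each $c\in\mathcal B$ has $\up(c)\le2|\mathcal A|$ and is not strictly contained in any member of $\mathcal A$. By \eqref{eq:nested}, it contains all but at most $2\eps|\mathcal A|$ members of $\mathcal A$. Since $(2j+2)\cdot2\eps<1$, any $2j+2$ members of $\mathcal B$ contain a common member of $\mathcal A$, and so have a common point in $K^{i-1}$. By Helly's theorem, all members of $\mathcal B$ contain one point $o_\Gamma\in K^{i-1}$.

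The cut $c_0$ belongs to $\mathcal B$ and is present throughout the block. Hence, at every time in the block, the part of $Y_t$ coming from $\Gamma$ is a nonempty union of convex sets containing $o_\Gamma$. Thus $Y_t$ has one contractible component for each live class, and every step induces an isomorphism on $H_*(Y_t)$. The same holds for $H_*(K_t)$, and therefore for the pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $\lambda\ge2$ be an integer. Divide $(0,n]$ recursively into at most $\lambda$ nearly equal blocks, so that all windows at depth $h=\lceil\log_\lambda n\rceil$ have length one. We define \emph{active} pairs $(W,J)$, starting with $(P_0,(0,n])$ at depth zero. If $(W,J)$ is active and a block $J'$ of $J$ contributes to $v(W,J)$, then all pairs $(W',J')$ from Lemma~\ref{lem:split} are active at the next depth. Each active pair has a unique parent. If $N_k$ is the number of active pairs at depth $k$, then $v(P_0,(0,n])\le2N_h$.

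Fix a window $J$ of length $b$. If $W$ is orderly for all of its at most $\lambda$ prefixes, then $(W,J)$ has $O(\log^2n)$ children. This follows from Lemma~\ref{lem:quiet}, since at most three faces lie over $W$ at each stage. By Lemma~\ref{lem:nested}, there are $O(\lambda bn^{j-1}\log n)$ other faces $W$. By Lemma~\ref{lem:count}, at each stage at most three faces lie over each of them, apart from $O(bn^{j-1})$ faces in total. Together they have $O(\lambda^2bn^{j-1}\log n)$ children.

Summing over the windows at depth $k$ gives, for a constant $c$,
\[
N_{k+1}\le c\,(\log^2n)\,N_k+c\,\lambda^2n^j\log n.
\]
Hence $N_h\le\lambda^2n^j(\log n)^{O(h)}$. Take $\lambda=\lceil e^{\sqrt{\log n\log\log n}}\rceil$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subparagraph{Disks of different radii.}
We start with an incidence configuration. A \emph{parabola} here is the graph of a quadratic with negative leading coefficient.

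\begin{lemma}\label{lem:parabolas}
For $m\ge1$ and $L\ge0$, there are $m^L$ points with distinct abscissae and a sequence of $Lm^{L-1}$ parabolas, each with $m$ of the points on it assigned to it, such that the following holds. If $y$ is assigned to $q$, then every earlier parabola passes strictly below $y$, or passes through $y$ with a slope different from that of $q$.
\end{lemma}

\begin{proof}
For $L=0$ take one point. Given the configuration for $L$, choose $T>0$ so that all its points, when raised by $T$, are higher than every apex. Let $g$ be the parabola $z=(m+1)T-(x/\eta)^2$. For $c=1,\dots,m$, let $v_c$ be the point at height $cT$ on its left branch.

The new points are the sums $y+v_c$. The new sequence begins with the parabolas $y+g$, one for each old point $y$, with the points $y+v_1,\dots,y+v_m$ assigned. It continues with the old sequence and its assignments translated by $v_1$, then by $v_2$, and so on.

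For small $\eta$ the abscissae are distinct. Moreover, $y+g$ passes strictly below all points not assigned to it, and at its assigned points it is steeper than every translated parabola. Parabolas translated by $v_c$ pass strictly below points translated by $v_{c'}$ for $c'>c$. So the required property holds. The number of parabolas is $m^L+m\cdot Lm^{L-1}=(L+1)m^L$.
\end{proof}

\begin{lemma}\label{lem:disks}
There is a sequence of at most $n$ disks whose successive unions have $\Omega(n\log n/\log\log n)$ bars in degree one.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:parabolas} with $m=L$, and let $M$ be large. For each point $y=(y_1,y_2)$ and each parabola $q(x)=\beta-\kappa(x-\alpha)^2$, define regions
\[
A_y=\{z\ge y_2+M(x-y_1)^2\},\qquad B_q=\{z\le\beta-\kappa^*(x-\alpha)^2\},\qquad\frac1{\kappa^*}=\frac1\kappa-\frac1M.
\]
The least signed vertical gap between them is $y_2-q(y_1)$, attained only at $x=y_1+q'(y_1)/(2M)$. So if $y$ is assigned to $q$, then $A_y\cap B_q$ is a single point. This point lies in no earlier $B_{\tilde q}$ by Lemma~\ref{lem:parabolas}, and in no other $A_{\tilde y}$ when $M$ is large. Lower the regions $A_y$ slightly, so that these intersections have interior and still avoid the same regions.

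Up to translation and reflection, each region has the form $\{z\ge\nu x^2\}$. Replace it by the inscribed ellipse $\{z\ge\nu(x^2+\delta^2z^2)\}$, using one small $\delta$ for all regions. The intersections just described remain nonempty, and no new intersections arise. Scaling $z$ by $\delta$ turns all the ellipses into disks.

Insert the disks $A_y$ first, and then the disks $B_q$ in order. When $B_q$ arrives, its link in the nerve has at least $L$ isolated vertices. The relative $H_1$ of this step therefore has dimension at least $L-1$. This dimension counts births in degree one and deaths in degree zero. There are $2L^L$ disks, and hence at most $2L^L$ such deaths. So there are at least $(L-3)L^L$ bars in degree one. Take $L$ maximal with $2L^L\le n$, and use $\lfloor n/(2L^L)\rfloor$ disjoint copies.
\end{proof}

\subparagraph{Equal radii in higher dimensions.}
The next proposition, together with Lemma~\ref{lem:disks}, proves the lower bound in Theorem~\ref{thm:main}.

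\begin{proposition}
Let $j\ge2$. If inserting $n$ disks produces $B$ bars in degree one, then $F_{2j}(jn)\ge n^{j-1}B$.
\end{proposition}

\begin{proof}
Let $N_t$ be the nerve of the first $t\ge1$ disks. After enlarging the disks slightly, every nonempty intersection has interior. Write $\R^{j+1}=E_1\oplus\dots\oplus E_j$ orthogonally, with $\dim E_1=2$ and $\dim E_s=1$ for $s\ge2$. Family $1$ consists of the disks in $E_1$. For $s\ge2$, family $s$ consists of $n$ widely spaced balls of radius zero in $E_s$. For a member $x$ of family $s$ with center $c_x$ and radius $r_x$, put
\[
\pi_x(u)=|u_s-c_x|^2-r_x^2,\qquad h_x=j^2|c_x|^2-j(|c_x|^2-r_x^2),\qquad\phi_x(u)=|u-jc_x|^2-h_x.
\]
If we choose one member $x_s$ of each family, then $\frac1j\sum_s\phi_{x_s}=\sum_s\pi_{x_s}$.

Let the unit vectors $v_1,\dots,v_j\in\R^{j-1}$ be the vertices of a regular simplex. For small $\delta>0$, represent $x$ by the point
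\[
\hat x=\big((1-\tfrac12\delta^2h_x)v_s,\ \delta jc_x\big)\in\R^{j-1}\times\R^{j+1}.
\]
Its squared distance from a center $(w,\delta u)$ is
\begin{equation}\label{eq:dist}
1+|w|^2-(2-\delta^2h_x)\langle w,v_s\rangle+\delta^2\phi_x(u)+O(\delta^4).
\end{equation}
Let $\sigma$ meet each family $s$ in a nonempty set $\sigma_s$, and put $\mu=\sum_s\min_u\max_{x\in\sigma_s}\pi_x(u)$. We claim that the smallest ball enclosing its representatives has squared radius $1+\delta^2\mu+O(\delta^4)$. For the lower bound, average \eqref{eq:dist} over one maximizer of $\pi_x(u)$ from each $\sigma_s$. Since $\sum_sv_s=0$, the terms involving $w$ contribute at least $-O(\delta^4)$. For the upper bound, take $u$ attaining all the minima. The numbers $m_s=\max_{x\in\sigma_s}\phi_x(u)$ have mean $\mu$, so we can choose $w$ with $2\langle w,v_s\rangle=\delta^2(m_s-\mu)$ for all $s$.

With sufficiently wide spacing, $\mu<0$ if the disks of $\sigma_1$ intersect and every other $\sigma_s$ is a singleton, and $\mu>0$ otherwise. A set that misses some family has enclosing radius less than $1$ for small $\delta$.

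Consider the slice of constant radius $1$ in which families $2,\dots,j$ are present from the start and family $1$ enters in order. Let $K_t$ be its \v Cech complex, and let $\Delta_t\subset K_t$ consist of the sets that miss some family. By the nerve theorem, $\Delta_t\simeq S^{j-2}$. The chain complex of $(K_t,\Delta_t)$ is a direct sum of $n^{j-1}$ copies of that of $N_t$, shifted up by $j-1$. Hence, naturally in $t$,
\[
H_j(K_t)\cong H_j(K_t,\Delta_t)\cong H_1(N_t)^{\oplus n^{j-1}}.\qedhere
\]
\end{proof}

\section{Slices in the plane}\label{sec:plane}

We prove Theorem~\ref{thm:plane}. Let $X_i$ consist of the first $i$ points, and suppose that they enter at radii $0<r_1\le\dots\le r_n$. Zero radii may be raised to a common value below half the smallest distance. Choose $r_{n+1}$ larger than $r_n$ and the diameter of $X$. The slice is a restriction of the process that runs through the \emph{states} $(i,r)$, with $r\in[r_i,r_{i+1}]$ and space $\Off_r(X_i)$.

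General position means that no three points are collinear or span a right triangle, no four are cocircular, and no $r_i$ is half a distance or a circumradius. For counting bars this costs nothing: the finitely many \v Cech complexes of a slice are unchanged if we increase their radii slightly and then perturb the points.

A \emph{hole} in state $(i,r)$ is a component of the set of points at distance at least $r$ from $X_i$, including the unbounded component. Points in holes are \emph{uncovered}. Holes are bounded by arcs that meet at \emph{corners}. The \emph{angle} of a corner $v$ on the circles around $p$ and $q$ is $\angle pvq$. As $r$ grows, the corner moves along the bisector of $p$ and $q$, and its angle decreases. During growth, corners appear only at tangencies, with angle $\pi$, or when two corners merge at a Voronoi vertex, in which case their angles add.

\subparagraph{Size.}
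Fix a generic set $E$ of $48$ equally spaced unit vectors. When a point $x$ enters, place a \emph{particle} at each uncovered point $x+re$ with $e\in E$, and at each new corner of angle at most $11\pi/12$. Such a corner ends a covered arc of angle at least $\pi/12$ on the new circle, so there are at most $48$ of them. We place at most $96n$ particles in total.

As $r$ grows, a particle on an arc moves radially until it meets a corner. From then on it stays with that corner, also through merges. It is removed when an inserted disk covers it or its hole vanishes. The disks of radius $r$ around $p+re$ increase with $r$, so every uncovered point $p+re$ holds a particle.

\begin{lemma}\label{lem:particles}
Every corner of angle at most $5\pi/6$ holds a particle. Away from the finitely many radii at which corners appear or disappear during growth, a boundary curve with $k$ corners holds at least $\max(1,k/3)$ particles.
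\end{lemma}

\begin{proof}
A corner created by a merge has a parent of angle below $\pi/2$, so it holds a particle by induction over time. Any other corner that starts without a particle starts with angle above $11\pi/12$. By the time its angle is $5\pi/6$, its direction from $p$ has turned by more than $\pi/24$. It has therefore passed a point $p+re$.

Every arc of angle greater than $\pi/24$ holds a particle. This settles the case $k\le2$, in which some arc is longer than a half circle. For $k\ge3$, it suffices to show that any three consecutive corners $v_1,v_2,v_3$, together with the two arcs between them, hold a particle.

Suppose not. Let the arcs have centers $x$ and $q$, and assume by symmetry that the first is no longer than the second. The reflection $v_1'$ of $v_1$ in the bisector of $x$ and $q$ lies on the second arc, so it is uncovered. The vector $v_1'-v_1$ is a positive multiple of $q-x$, of length at most $\pi r/12$. Let $p$ be the other center at $v_1$. The successive angles between the vectors
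\[
p-v_1,\qquad v_1-x,\qquad v_2-x,\qquad q-x
\]
are at most $\pi/6$, $\pi/24$ and $\pi/12$. Their sum is less than $\pi/3$. So the chord of the disk around $p$ from $v_1$ in direction $q-x$ is longer than $r$, and $v_1'$ lies strictly inside that disk. This is a contradiction.
\end{proof}

By Alexander duality, bars in degree one correspond to holes that vanish, either by shrinking to a point or by being covered by an inserted disk. Each vanishing hole removes a particle. There are at most $n$ bars in degree zero, so the total is at most $97n$.

\subparagraph{Access to the Voronoi diagrams.}
For the algorithm, we allow the usual real RAM operations on roots of polynomials of constant degree. We first insert three distant points that enclose $X$ and whose disks stay isolated, and we discard their bars at the end. The Voronoi diagram of each $X_i$, with a vertex at infinity, is then a cubic graph $G_i$.

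For each dyadic interval of indices, store the lifted Voronoi polyhedron of its points in a Dobkin--Kirkpatrick hierarchy, which intersects the polyhedron with a line in $O(\log n)$ time \cite{DK}. This takes $O(n\log^2n)$ time. Each prefix is a union of $O(\log n)$ dyadic intervals. So in $O(\log^2n)$ time we can find a nearest point of $X_i$, or intersect a line with a Voronoi cell of $X_i$. We call either operation a \emph{query}. Traversing an edge of $G_i$ takes one query.

\subparagraph{Degree zero.}
Following Yao \cite{Yao}, join each point $x$ to its nearest earlier point in each of eight cones of angle $\pi/4$ around $x$. If $p$ is earlier than $x$ and $q\neq p$ is the chosen point in the same cone, then $|xq|\le|xp|$ and $|qp|<|xp|$. By induction on distance, these $O(n)$ edges give the correct components in every state. A three-level range tree, for the index and the two sides of the cone, with planar nearest neighbor structures at the last level, finds them in $O(n\log^4n)$ time. Union-find then gives the barcode in degree zero.

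\subparagraph{Finding a point in every hole.}
We first locate the initial particles. Those at points $x+re$ need one query each. A new corner of angle at most $11\pi/12$ ends an arc that is covered by one disk, is shorter than a half circle, and has some $z=x+re$ in its interior. Move $z'$ along the circle from $z$ to its antipode, and ask whether the chord $zz'$ meets the Voronoi cell of $x$. The cell is convex and contains $x$, so the answer changes once from no to yes. For the appropriate direction, it changes exactly at the corner. Each test is one query, so parametric search \cite{Megiddo} finds the threshold in $O(\log^4n)$ time. We try all covered points $z$ and both directions, and keep the thresholds that are corners of the required angle.

The trajectories of the particles consist of straight \emph{legs}, of which $O(n)$ are distinct. Indeed, only $O(n)$ legs begin when a particle is placed, first meets a corner, or joins other particles. Every other leg begins when an occupied corner merges with an empty one. By Lemma~\ref{lem:particles}, this raises the angle from below $\pi/6$ to above $5\pi/6$. Before this can happen again, the corner must collect another particle.

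We follow each particle leg by leg. Write the current leg as $v(r)$, extended along its ray or bisector. Binary search among its initial state and the later states $(i,r_i)$, $(i,r_{i+1})$ finds two consecutive ones in which $v(r)$ is first uncovered and then covered. If an insertion separates them, we stop. Otherwise $O(1)$ queries give the exact endpoint and the next leg, if there is one. If $v(r)$ is uncovered in the last state, we stop there. Call the final position the \emph{anchor} of the particle.

The predicate in this search need not be monotone, because a corner covered by an insertion can reappear through a merge. This does no harm, for three reasons. First, a leg that ends during growth stays covered, so we follow the true trajectory at least until the particle is removed. Second, a reappearing corner holds a particle, so every search stops at the end of some true leg. Storing the results, we make $O(n)$ searches of $O(\log^3n)$ time each. Third, if $v(r)$ and $v(r')$ are uncovered in two states, then the segment between them is uncovered in the earlier state, by convexity of Voronoi cells. Thus \emph{as long as a particle exists, its anchor lies in the same hole}. We also know when each anchor is covered. Coinciding anchors are counted with multiplicity.

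\subparagraph{Tracking the splits.}
In each state, partition the anchors according to their holes, with covered anchors as singletons. These partitions refine over time. Every hole contains an anchor, so the partitions determine how the holes split and vanish. Alexander duality and the elder rule then give the barcode in degree one. It remains to compute the partitions.

Give each vertex and edge of $G_i$ its least distance to $X_i$ as a weight. Each hole in state $(i,r)$ retracts onto a component of the subgraph with weights at least $r$. By Euler's formula, a hole with $k$ corners and $c$ boundary curves contains $k+2c-4$ vertices of $G_i$. By Lemma~\ref{lem:particles}, this is at most five times its number of anchors.

\begin{lemma}\label{lem:search}
Let $\Gamma$ be a class in some state that splits into classes $\Gamma_0,\dots,\Gamma_m$ in a later state, with $m\ge1$ and $\Gamma_0$ largest. Suppose that we know the size and one anchor of each $\Gamma_l$. For a given $i$, we can determine how these classes are grouped in all intermediate states $(i,r)$ in $O((|\Gamma|-|\Gamma_0|)\log^2n)$ time.
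\end{lemma}

\begin{proof}
With $O(1)$ queries, move each known anchor to a vertex of $G_i$ along a path on which the distance to $X_i$ increases. For each $l\ge1$, start a search at that vertex with $6|\Gamma_l|$ coins. A search pays one coin for each new vertex it occupies. While it has coins, it crosses the heaviest edge leaving its vertex set. Searches that meet unite and pool their coins. With mergeable heaps, this takes the stated time.

Fix an intermediate $r$, and a hole $H$ that contains some $\Gamma_l$ but not $\Gamma_0$. We claim that all vertices of $H$ become occupied. Delete the edges of weight below $r$ and consider the resulting components. A search crosses a deleted edge only when it consists of whole components. By induction, each search occupies at most one component partially. If $H$ were never fully occupied, a search with a vertex in $H$ would spend all its remaining coins in $H$. But the searches that start in $H$ have six coins for each anchor in $H$, which exceeds the number of its vertices. This proves the claim.

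Contract all unoccupied vertices, together with the vertex of $\Gamma_0$, to one vertex. For each intermediate $r$, at most one hole containing anchors of $\Gamma$ is affected, so connectivity between uncovered anchors is preserved. The contracted graph has $O(|\Gamma|-|\Gamma_0|)$ edges other than loops, and Kruskal's algorithm gives the groupings for all $r$.
\end{proof}

Now divide and conquer over the $O(n)$ states $(i,r_i)$ and $(i,r_{i+1})$, adding a formal first state with one class and a formal last state with only singletons. For a range of states, keep the classes of its first state that split within the range, each with its list of classes in the last state. Apply Lemma~\ref{lem:search} at the middle state and recurse on both halves. When a range is a single growth phase, one more application gives the exact splitting radii.

An anchor outside $\Gamma_0$ passes to a class of at most half the size. Along one level of the recursion this happens at most $O(\log n)$ times to each anchor, so the numbers $|\Gamma|-|\Gamma_0|$ sum to $O(n\log n)$. There are $O(\log n)$ levels, and the total time is $O(n\log^4n)$. This completes the proofs of Theorems~\ref{thm:plane} and~\ref{thm:main}.

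\section{Conclusion}\label{sec:conclusion}

In every dimension, fibered barcodes of functions on point clouds have the same worst-case exponent as ordinary offset barcodes. In the plane, they can also be computed within a polylogarithmic factor of the ordinary cost. We have not implemented this algorithm.

Two questions remain for even $d\ge4$. The first is the true order of $F_d(n)/n^{d/2}$; we do not know whether it is polylogarithmic. The second is algorithmic. Theorem~\ref{thm:convex} bounds the number of bars, but it does not construct a small simplicial filtration. Can one build an exact model of a slice with $n^{d/2+o(1)}$ simplices in comparable time?

\appendix
\section{Proof of Proposition~\ref{prop:balanced}}\label{app}

The proof combines the balanced stresses of \cite{KNN} with anisotropy in characteristic two, an idea of Papadakis and Petrotou \cite{PP}. The relation between anisotropy and van Kampen's obstruction also appears in \cite{Links}.

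The case $k=0$ is clear, so let $k\ge1$. Let $K$ be the $k$-complex generated by $\cF$. It lies in the boundary of the polytope dual to $Q$, a sphere of dimension at most $2k$. Hence $K$ has a PL embedding in $\R^{2k}$.

We use van Kampen's theorem in the following form \cite{vK}; see also \cite{MTW}. The \emph{unordered deleted product} of $K$ has a cell $\{\sigma,\tau\}$ for each pair of disjoint nonempty simplices. A generic PL map $f\colon K\to\R^{2k}$ defines the $2k$-cochain $\{\sigma,\tau\}\mapsto|f(\sigma)\cap f(\tau)|\bmod2$, whose cohomology class does not depend on $f$. Since $K$ embeds, this cochain vanishes on every $2k$-cycle with coefficients in a field of characteristic two.

Let $V_0,\dots,V_k$ be the color classes, and let $\mathbb F=\mathbb F_2(a_v)_v$, with one indeterminate for each vertex. Suppose that $|\cF|>2|\partial\cF|$. Counting equations gives a nonzero $\omega\in\mathbb F^{\cF}$ such that
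\begin{equation}\label{eq:stress}
\sum_v\omega_{\rho\cup\{v\}}=\sum_va_v\,\omega_{\rho\cup\{v\}}=0\qquad\text{for all }\rho\in\partial\cF.
\end{equation}
Write $\sigma_i$ for the vertex of $\sigma$ of color $i$, and put
\[
z(\sigma,\tau)=\omega_\sigma\omega_\tau\prod_{i=0}^k(a_{\sigma_i}+a_{\tau_i}).
\]
This is symmetric, and it vanishes unless $\sigma$ and $\tau$ are disjoint. By \eqref{eq:stress}, $\sum_{\sigma\supset\rho}z(\sigma,\tau)=0$ for all $\rho$ and $\tau$. So $z$ is a cycle in the unordered deleted product.

Place the vertices generically on the moment curve in $\R^{2k}$, with $V_0$ first, then $V_1$, and so on. Two disjoint $k$-simplices meet exactly when their vertices alternate along the curve, and then they meet in one point. Up to exchanging the simplices, this means that $\sigma_i<\tau_i$ for all $i$. Extend $\omega$ by zero to an element of $\bigotimes_i\mathbb F^{V_i}$. The value of the cochain on $z$ is then $B(\omega,\omega)$, where
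\[
B=B_0\otimes\dots\otimes B_k,\qquad B_i(\xi,\eta)=\sum_{u<v\text{ in }V_i}(a_u+a_v)\,\xi_u\eta_v.
\]

Let $N_i=\{\xi\in\mathbb F^{V_i}:\sum_u\xi_u=\sum_ua_u\xi_u=0\}$. Equation \eqref{eq:stress} says that $\omega\in N=\bigotimes_iN_i$. For $\xi,\eta\in N_i$ we have
\[
B_i(\xi,\eta)+B_i(\eta,\xi)=\sum_{u,v}(a_u+a_v)\xi_u\eta_v=0,\qquad
B_i(\xi,\xi)=\sum_ua_u\xi_u\sum_{v\ne u}\xi_v=\sum_ua_u\xi_u^2.
\]
Thus $B$ is symmetric on $N$. It follows that
\[
B(\omega,\omega)=\sum_\sigma\omega_\sigma^2\prod_{v\in\sigma}a_v,
\]
because both sides are additive on $N$ in characteristic two and they agree on pure tensors. Distinct squarefree monomials are linearly independent over the subfield of squares of $\mathbb F$. Hence $B(\omega,\omega)\neq0$, which contradicts van Kampen's theorem. \qed

\end{document}
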